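\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmma}[thm]{Lemma}
\newtheorem{ppsn}[thm]{Proposition}
\newtheorem{crlre}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmrk}[thm]{Remark}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\tOp}{\widetilde{\operatorname{Op}}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fc}{\mathfrak{c}}

\begin{document}

\title{Characterization of the bi-equivariant spectral triples\\ for the quantum groups $G_q$}
\author{Claude}
\date{Autonomous unpublished manuscript}
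\maketitle

\begin{abstract}
Let $G$ be a simply connected compact semisimple Lie group and let $0<q<1$. We determine all spectral triples for $G_q$ that act on the sections of a homogeneous bundle of finite rank and are equivariant under both left and right translations. They are exactly the isospectral deformations of the bi-invariant spectral triples on $G$. Up to bounded perturbation, they are classified by equivariant Lipschitz elliptic symbols on the Lie algebra. Up to stable homotopy, they form a free module of rank one over the representation ring, generated by the Dirac operator of Neshveyev and Tuset. This determines their $K$-homology classes.
\end{abstract}

\noindent{\bf AMS Subject Classification No.:} 58B34, 46L87, 17B37, 19K33

\section{Introduction}

In noncommutative geometry, an algebra becomes a geometric space once it is given a spectral triple. On a compact Lie group such triples come from elliptic operators, and these are governed by their symbols. A quantum group has no cotangent bundle to carry symbols. What is left is its representation theory, and the requirement that the Dirac operator have bounded commutators with the coordinate functions. A basic problem is to find all the operators that meet this requirement and respect the symmetry.

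Chakraborty and Pal solved this problem on the $L_2$ space of $SU_q(2)$ in \cite{cp1}, and on the $L_2$ spaces of the quantum spheres $S_q^{2\ell+1}$ in \cite{cp2}. They determined the growth and the sign of every equivariant Dirac operator. The nontrivial operators they found have no classical counterpart. For $SU_q(\ell+1)$ they studied operators that are diagonal in a Gelfand--Tsetlin basis \cite{cp3}. In another direction, D\k{a}browski et al.\ \cite{dlssv} found an operator on two copies of $L_2(SU_q(2))$ that is equivariant on both sides and has the classical spectrum. Neshveyev and Tuset \cite{nt1} extended this to every $G_q$ by conjugating the classical Dirac operator with a Drinfeld twist, and they computed its $K$-homology class in \cite{nt2}. Their construction leaves two questions open. Which other classical operators survive the deformation? And does $G_q$, like the spheres, carry further Dirac operators of its own?

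We answer both questions for operators that are equivariant on both sides, for all $G$, all $q$ and all homogeneous bundles of finite rank. Let $S$ be the fibre of the bundle. A Drinfeld twist turns a bi-invariant operator $D$ on $L_2(G)\otimes S$ into a bi-equivariant operator $D^q$ on $L_2(G_q)\otimes S$, and every bi-equivariant operator arises from exactly one $D$. We prove the following.
\begin{enumerate}
\item The operator $D^q$ defines a spectral triple for $G_q$ \textbf{if and only if} $D$ defines one for $G$.
\item Up to bounded perturbation, these operators correspond bijectively to the $G$-equivariant Lipschitz maps $f$ from $\fg$ to the self-adjoint operators on $S$ with $\|f(\xi)^{-1}\|\to0$ at infinity, taken modulo bounded maps.
\item Up to stable homotopy, an operator of the parity of $\dim G$ is classified by a virtual representation $x\in R(G)$. Its $K$-homology class is $\dim x$ times the fundamental class. In the other parity every operator is stably trivial.
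\end{enumerate}
In particular, every self-adjoint bi-invariant elliptic operator of order one on $G$ has an isospectral deformation, and the operator of \cite{nt1} generates all the others up to stable homotopy. As far as we know, no such characterization was available beyond rank one.

The hypothesis of two-sided equivariance matters. The operators of \cite{cp1,cp2} exist because some Clebsch--Gordan coefficients decay exponentially when $q<1$, which lets neighbouring eigenvalues be far apart. Exponentially small coefficients also occur in our setting, where they weaken the conditions imposed by the commutators. Part of the content of (1) is that this produces no new operator. We do not classify operators that are equivariant on one side only, nor those on bundles of infinite rank.

The ``if'' part of (1) adapts the argument of \cite{nt1}, which interpolates along the Knizhnik--Zamolodchikov equation. We observe that it needs nothing special about the Dirac operator or the spinor module. The converse and the symbol calculus behind (2) are the main work of the paper. They start from the description of highest weight vectors by Parthasarathy, Ranga Rao and Varadarajan \cite{prv}. Statement (3) is modelled on Bott's treatment of homogeneous elliptic operators \cite{bott}.

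Section~2 fixes the notion of equivariance and outlines the method. Section~3 recalls the relation between the representations of $G$ and of $G_q$. Section~4 proves estimates on tensor products of representations of $G$, uniformly up to the walls of the Weyl chamber, and attaches an operator to each symbol. Section~5 computes the commutators in the covariant representation. The last section contains the characterization and its consequences for $K$-homology.

\section{Preliminaries}

\subsection{Equivariance}

Let $\bG$ be a compact quantum group, possibly classical. Write $\cO(\bG)$ for the algebra of its matrix coefficients and $V_\lambda$ for its irreducible representations. Apart from the regular ones, all representations of groups and quantum groups below are unitary and finite dimensional.

For a representation $S$, put $\cH_S=L_2(\bG)\otimes S$. The algebra $\cO(\bG)$ acts on the first factor by left multiplication. Left translations also act on the first factor. Right translations act by the tensor product of the right regular representation with $S$. For a classical group $G$, the $\cH_S$ are the spaces of $L_2$ sections of the homogeneous bundles over $(G\times G)/G$. The Peter--Weyl theorem gives
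\begin{equation}\label{pw}
\cH_S=\bigoplus_\lambda V_\lambda^*\otimes(V_\lambda\otimes S).
\end{equation}
Here $V_\lambda\otimes S$ has its given inner product, and the modular data are absorbed in the inner product of $V_\lambda^*$.

The operators commuting with both translations are those of the form $\bigoplus_\lambda1\otimes D_\lambda$, with
\[
D=(D_\lambda)\in\cD_\bG(S):=\prod_\lambda\End_\bG(V_\lambda\otimes S).
\]
We call them \textbf{bi-equivariant}. They are defined on the algebraic direct sum in (\ref{pw}), and then closed.

\begin{dfn}
A \textbf{Dirac operator} is a self-adjoint $D\in\cD_\bG(S)$ with compact resolvent such that $[D,a]$ is bounded for all $a\in\cO(\bG)$. It has parity $0$ if $S$ comes with an invariant grading for which $D$ is odd. It has parity $1$ if no grading is given.
\end{dfn}

Write $s(X)$ for the smallest singular value of a matrix $X$. A self-adjoint $D$ has compact resolvent exactly when $s(D_\lambda)\to\infty$.

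Decomposing a representation $U$ into irreducibles, we obtain from $D$ an operator $D_U\in\End_\bG(U\otimes S)$. It commutes with $\End_\bG(U)\otimes1$. For a representation $V$, put
\[
\nabla^V_\lambda D=D_{V\otimes V_\lambda}-1\otimes D_\lambda\in\End_\bG(V\otimes V_\lambda\otimes S).
\]

\subsection{The general scheme}

We shall see that $D$ has bounded commutators exactly when $\sup_\lambda\|\nabla_\lambda^VD\|<\infty$ for each $V$. When the blocks are scalars, such a condition is a Lipschitz condition on a graph, which is how it is exploited in \cite{cp2}. Here the blocks are matrices, and comparing neighbouring blocks involves the $6j$-symbols of $G_q$.

We avoid computing these symbols. First we construct a large supply of operators with bounded commutators for $G$, and show that they keep this property for $G_q$. Then we show that the supply is maximal. For this we use only one consequence of bounded commutators, namely that $\|D_\lambda\|$ is a Lipschitz function of $\lambda$. Applied to the difference of $D$ and an operator from the supply, it shows that two operators which agree at one weight nearly agree at the neighbouring weights. An induction over the faces of the Weyl chamber then recovers $D$.

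\section{The quantum groups $G_q$}

Let $G$ be a simply connected compact semisimple Lie group, with Lie algebra $\fg$ and maximal torus $T$. Let $\alpha_i$ and $\omega_i$, $i\in I=\{1,\dots,r\}$, be the simple roots and the fundamental weights, and put $\rho=\sum\omega_i$. We normalize the invariant form so that the short roots of each simple factor have squared length $2$. Let $t\in\fg_{\mathbb C}\otimes\fg_{\mathbb C}$ be the corresponding invariant tensor and $\Omega$ the Casimir element. On a tensor product of two representations, $\Omega$ acts as $\Omega\otimes1+1\otimes\Omega+2t$.

For $0<q\le1$, let $G_q$ be the Drinfeld--Jimbo deformation of $G$, with $G_1=G$. Write $q=e^{\pi i\hbar}$ with $\hbar\in i\mathbb R$. The matrix coefficients of the fundamental representations generate the algebra $\cO(G_q)$.

For skew-adjoint matrices $A$ and $B$, the equation
\begin{equation}\label{kz}
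Y'(x)=\Big(\frac Ax+\frac B{x-1}\Big)Y(x),\qquad 0<x<1,
\end{equation}
has unique solutions $Y_0$ and $Y_1$ with $Y_0(x)x^{-A}\to1$ as $x\to0$ and $Y_1(x)(1-x)^{-B}\to1$ as $x\to1$. They are unitary, and $\Phi(A,B)=Y_1^{-1}Y_0$ is constant. It depends continuously on $A$ and $B$. It does not change if we add to $B$ a skew-adjoint matrix that commutes with $A$ and $B$. On a tensor product of three representations of $G$, put $\Phi_q=\Phi(\hbar t_{12},\hbar t_{23})$.

The following theorem is due to Drinfeld \cite{dr} for a formal parameter, and to Kazhdan and Lusztig \cite{kl}. For the unitary form see \cite{nt1}.

\begin{thm}\label{dkl}
There is a unitary equivalence $U\mapsto U^q$ from the representations of $G$ to those of $G_q$, preserving highest weights and dimensions, and there are natural unitary intertwiners $F_{U,V}:U^q\otimes V^q\to(U\otimes V)^q$, such that
\[
F_{U,V\otimes W}(1\otimes F_{V,W})=\Phi_q\,F_{U\otimes V,W}(F_{U,V}\otimes1).
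\]
\end{thm}

Fix such an equivalence and write $\cD(S)=\cD_G(S)$. The formula
\[
D^q_\lambda=F_{V_\lambda,S}^{-1}\,D_\lambda\,F_{V_\lambda,S}
\]
defines a $*$-isomorphism $D\mapsto D^q$ of $\cD(S)$ onto $\cD_{G_q}(S^q)$. The operators $D$ and $D^q$ have the same eigenvalues with the same multiplicities. We call $D^q$ the \textbf{isospectral deformation} of $D$. Theorem~\ref{dkl} gives
\begin{equation}\label{nablaq}
\|\nabla_\lambda^{V^q}D^q\|=\|D_{V\otimes V_\lambda}-\Phi_q^{-1}(1\otimes D_\lambda)\Phi_q\|.
\end{equation}

\section{Preliminaries on representations of $G$}

This section concerns only the classical group. The letter $C$ and the symbol $O(\cdot)$ refer to constants that depend on $G$ and on the fixed representations $S,V,W$, but never on the weight $\lambda$.

Let $\fc=\{\xi=\sum\xi_i\omega_i:\xi_i\ge0\}$ be the closed Weyl chamber, which we identify with a subset of $\ft\subset\fg$. Put $|\xi|_1=\sum|\xi_i|$. For $J\subset I$, let $L_J$ be the Levi subgroup containing $T$ with simple roots $\alpha_i$, $i\in J$. Let $\fu_J$ be the span of the positive root vectors that do not belong to $L_J$. For $J\ne I$, put
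\[
R_J(\xi)=\min_{i\notin J}\xi_i .
\]
We choose root vectors $E_\alpha$ and $F_\alpha=E_\alpha^*$ that are dual under the form, and write $E_i=E_{\alpha_i}$. For a representation $W$, let $R(W)\ge1$ be an integer with $E_i^{R(W)+1}=0$ on $W$ for all $i$. Put $R_0=R(S)$.

\subsection{Highest weight vectors}

Let $M_\lambda(W)$ be the space of vectors in $V_\lambda\otimes W$ that are killed by all the $E_i$. Restriction identifies $\End_G(V_\lambda\otimes W)$, as a $C^*$-algebra, with the algebra of weight preserving operators on $M_\lambda(W)$. Let $v_\lambda\in V_\lambda$ be a unit highest weight vector, and let
\[
e_\lambda:M_\lambda(W)\to W,\qquad e_\lambda m=(v_\lambda^*\otimes1)m,
\]
be the leading coefficient. By \cite{prv}, the map $e_\lambda$ is a bijection onto
\begin{equation}\label{prv}
W^{(\lambda)}=\{w\in W:E_i^{\lambda_i+1}w=0\text{ for all }i\}.
\end{equation}
The same statement holds for each $L_J$, with $i$ restricted to $J$.

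Let $P_\lambda^J$ be the projection of $V_\lambda$ onto the $L_J$-module generated by $v_\lambda$. This module is the space of $\fu_J$-invariant vectors. It is also the sum of the weight spaces $V_\lambda[\lambda-\gamma]$ for which $\gamma$ involves only the $\alpha_i$ with $i\in J$.

\begin{lmma}\label{angle}
\begin{enumerate}
\item For $m\in M_\lambda(W)$, one has $\|e_\lambda m\|\le\|m\|\le C\|e_\lambda m\|$.
\item Let $J\ne I$ and $R=R_J(\lambda)\ge R(W)$. Let $Q$ be the projection onto the $\fu_J$-invariant vectors of $V_\lambda\otimes W$. Then $\|Q-P_\lambda^J\otimes1\|\le CR^{-1/2}$.
\end{enumerate}
\end{lmma}

\begin{proof}
Let $m\in M_\lambda(W)$ have weight $\lambda+\mu$. Write $m=\sum_\gamma m_\gamma$ with $m_\gamma\in V_\lambda[\lambda-\gamma]\otimes W[\mu+\gamma]$. If $m\neq0$ then $m_0\ne0$, so each $\gamma$ that occurs is a difference of two weights of $W$. These form a finite set independent of $\lambda$.

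Since $E_\alpha m=0$, we have $(E_\alpha\otimes1)m_\gamma=-(1\otimes E_\alpha)m_{\gamma-\alpha}$. Evaluating the Casimir element of $V_\lambda$ on $m_\gamma$ therefore gives
\begin{equation}\label{cas}
\big(|\lambda+\rho|^2-|\lambda-\gamma+\rho|^2\big)\|m_\gamma\|^2
=2\sum_{\alpha>0}\|(E_\alpha\otimes1)m_\gamma\|^2
\le C\sum_{\alpha>0}\|m_{\gamma-\alpha}\|^2 .
\end{equation}
If $m_\gamma\neq0$ then $|\lambda-\gamma|\le|\lambda|$, so the coefficient on the left is at least $2(\rho,\gamma)$. Induction on the height of $\gamma$ gives $\|m_\gamma\|\le C\|m_0\|$. Distinct weights are orthogonal, so this proves (1).

Write $\Pi=P^J_\lambda\otimes1$. If $\gamma$ involves some $\alpha_i$ with $i\notin J$, the coefficient in (\ref{cas}) is at least $2(\lambda,\gamma)-|\gamma|^2\ge2R-C$. Hence $R\|m_\gamma\|^2\le C\|m\|^2$, and so
\[
\|(1-\Pi)m\|\le CR^{-1/2}\|m\|\qquad\text{for }m\in M_\lambda(W).
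\]
The operator $Q(1-\Pi)Q$ commutes with $L_J$, and the $L_J$-highest weight vectors in the range of $Q$ are exactly the elements of $M_\lambda(W)$. Therefore $\|(1-\Pi)Q\|\le CR^{-1/2}$.

Finally, $\Pi$ restricts to an $L_J$-map from the range of $Q$ to the range of $\Pi$, and it preserves leading coefficients. Since $R\ge R(W)$, the conditions in (\ref{prv}) with $i\notin J$ are empty. So this map is bijective on highest weight vectors, and $Q$ and $\Pi$ have the same rank. For projections of equal finite rank, $\|Q-\Pi\|=\|(1-\Pi)Q\|$.
\end{proof}

Suppose that $a\in\End(S)$ commutes with $T$ and preserves $S^{(\lambda)}$. Define $\iota_\lambda(a)\in\End_G(V_\lambda\otimes S)$ by
\[
\iota_\lambda(a)=e_\lambda^{-1}\,a\,e_\lambda\quad\text{on }M_\lambda(S).
\]
By Lemma~\ref{angle}(1), the norm and the smallest singular value of $\iota_\lambda(a)$ agree with those of $a|_{S^{(\lambda)}}$, up to factors bounded above and below. If $a$ commutes with $G$, then $\iota_\lambda(a)=1\otimes a$.

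\begin{lmma}\label{top}
Let $J\ne I$, let $a\in\End_{L_J}(S)$, and let $R_J(\lambda)\ge R_0$. Then $\iota_\lambda(a)$ is defined, and every $\fu_J$-invariant vector $m\in V_\lambda\otimes S$ satisfies
\[
(P_\lambda^J\otimes1)\,\iota_\lambda(a)\,m=(P^J_\lambda\otimes a)\,m .
\]
\end{lmma}

\begin{proof}
The space $S^{(\lambda)}$ is cut out by the conditions with $i\in J$, so $a$ preserves it. Both sides of the identity are $L_J$-equivariant in $m$, so we may take $m\in M_\lambda(S)$. Then both sides are $L_J$-highest weight vectors in $P_\lambda^JV_\lambda\otimes S$ with leading coefficient $ae_\lambda m$. Hence they are equal.
\end{proof}

\subsection{Clebsch--Gordan estimates}

Fix a representation $V$, and let $\kappa$ bound the absolute values of the coordinates of its weights. Every constituent $V_\nu$ of $V\otimes V_\lambda$ then has $|\nu_i-\lambda_i|\le\kappa$.

Lemma~\ref{angle} gives errors of size $R^{-1/2}$, which would be too large for operators of linear growth. The point of the next lemma is that these errors occur only in pairs.

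\begin{lmma}\label{main}
Let $J\ne I$, let $a\in\End_{L_J}(S)$, and let $R=R_J(\lambda)\ge R_0+\kappa$. Let $A$ be either of the operators $1\otimes\iota_\lambda(a)$ and $\iota(a)_{V\otimes V_\lambda}$ on $V\otimes V_\lambda\otimes S$. For unit vectors $m,m'$ in this space that are killed by all the $E_i$,
\[
|\langle m',Am\rangle-\langle m',(1\otimes1\otimes a)m\rangle|\le C\|a\|/R .
\]
Consequently $\|\nabla_\lambda^V\iota(a)\|\le C\|a\|/R$.
\end{lmma}

\begin{proof}
We may assume $\|a\|=1$, so that $\|A\|\le C$. We may also assume that $R$ is at least $R(V)$ and $R(V\otimes S)$, since the claim is trivial for bounded $R$. Put $\varepsilon=R^{-1/2}$, and write $a$ for $1\otimes1\otimes a$.

Let $\Pi=1\otimes P_\lambda^J\otimes1$. Let $Q_1$ and $Q_2$ be the projections onto
\[
V\otimes(V_\lambda\otimes S)^{\fu_J}\qquad\text{and}\qquad(V\otimes V_\lambda)^{\fu_J}\otimes S .
\]
Lemma~\ref{angle}(2), with $W=S$ and $W=V$, gives $\|Q_k-\Pi\|=O(\varepsilon)$. With $W=V\otimes S$ it shows that the components of $m$, $m'$ and $Am$ orthogonal to the range of $\Pi$ are $O(\varepsilon)$. The same then holds with $Q_1$ or $Q_2$ in place of $\Pi$.

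First let $A=1\otimes\iota_\lambda(a)$. It commutes with $Q_1$, and $\Pi AQ_1=a\Pi Q_1$ by Lemma~\ref{top}. Hence
\begin{align*}
\langle m',Am\rangle&=\langle Q_1m',AQ_1m\rangle+O(\varepsilon^2)\\
&=\langle\Pi Q_1m',\Pi AQ_1m\rangle+O(\varepsilon^2)\\
&=\langle\Pi Q_1m',a\Pi Q_1m\rangle+O(\varepsilon^2).
\end{align*}
Now $\Pi m-\Pi Q_1m=(\Pi-Q_1)(1-Q_1)m=O(\varepsilon^2)$, and likewise for $m'$. Since $a$ commutes with $\Pi$, we obtain
\[
\langle m',Am\rangle=\langle\Pi m',a\Pi m\rangle+O(\varepsilon^2)=\langle m',am\rangle+O(\varepsilon^2).
\]

Next let $A=\iota(a)_{V\otimes V_\lambda}$. Under a decomposition $V\otimes V_\lambda=\bigoplus V_\nu$, we have $A=\bigoplus\iota_\nu(a)$ and $Q_2=\bigoplus P_\nu^J\otimes1$. Lemma~\ref{top}, applied to each $\nu$, gives $Q_2Am=aQ_2m$. Since $a$ commutes with $Q_2$,
\[
\langle m',Am\rangle=\langle Q_2m',aQ_2m\rangle+O(\varepsilon^2)=\langle m',am\rangle+O(\varepsilon^2).
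\]

The operator $\nabla^V_\lambda\iota(a)$ is the difference of the two operators $A$. It commutes with $G$, so its norm is attained on highest weight vectors. This gives the last assertion.
\end{proof}

\subsection{Operators attached to symbols}

\begin{dfn}
A \textbf{symbol} is a Lipschitz map $f:\fc\to\End(S)$ such that $f(\xi)$ commutes with $L_J$ whenever $\xi_i=0$ for all $i\in J$. In particular $f(\xi)$ always commutes with $T$. We write $\Lip(f)$ for the Lipschitz constant with respect to $|\cdot|_1$.
\end{dfn}

\begin{lmma}
The symbols are exactly the restrictions to $\fc$ of the $G$-equivariant Lipschitz maps $\fg\to\End(S)$.
\end{lmma}

\begin{proof}
Each adjoint orbit meets $\fc$ once, and the stabilizer of $\xi\in\fc$ is $L_J$ with $J=\{i:\xi_i=0\}$. So the restrictions are symbols, and a symbol $f$ has a unique equivariant extension, which is continuous.

Let $\xi\in\fc$ be regular and let $\alpha$ be a positive root. Set to zero the coordinates of $\xi$ that correspond to the simple roots occurring in $\alpha$. This moves $\xi$ by $O((\xi,\alpha))$, to a point where $f$ commutes with $E_\alpha$ and $F_\alpha$. So the commutators of $f(\xi)$ with these two elements have norm at most $C(\xi,\alpha)\Lip(f)$. The root directions move $\xi$ at speeds proportional to $(\xi,\alpha)$, orthogonally to each other and to $\ft$. Hence the extension is locally Lipschitz on the regular set, with a uniform constant. The singular set has codimension three, so the extension is Lipschitz on $\fg$.
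\end{proof}

For a symbol $f$, define $\Op(f)\in\cD(S)$ by requiring that
\[
\langle m',\Op(f)_\lambda m\rangle=\langle m',(1\otimes f(\lambda))m\rangle,\qquad m,m'\in M_\lambda(S).
\]
Then $\Op(f)^*=\Op(f^*)$ and $\|\Op(f)_\lambda\|\le\|f(\lambda)\|$.

A second version is more convenient in proofs. Put
\[
\lambda^\flat=\sum_i\max(\lambda_i-R_0,0)\,\omega_i,\qquad\tOp(f)_\lambda=\iota_\lambda(f(\lambda^\flat)).
\]
This is defined, because $f(\lambda^\flat)$ commutes with $L_J$ for $J=\{i:\lambda_i\le R_0\}$.

\begin{ppsn}\label{op}
For every symbol $f$ and every representation $V$,
\[
\sup_\lambda\|\nabla_\lambda^V\tOp(f)\|\le C\Lip(f),\qquad\|\Op(f)-\tOp(f)\|\le C\Lip(f).
\]
\end{ppsn}

\begin{proof}
Fix $\lambda$ and let $J_0=\{i:\lambda_i\le R_0+\kappa\}$. List the other indices as $i_1,\dots,i_k$, with $\lambda_{i_1}\le\dots\le\lambda_{i_k}$. Put $J_p=J_0\cup\{i_1,\dots,i_p\}$. Let $\xi^p$ be obtained from $\lambda$ by setting the coordinates in $J_p$ to zero, so that $\xi^k=0$. Then
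\begin{equation}\label{tel}
f(\xi^0)=f(0)+\sum_{p=1}^ka_p,\qquad a_p=f(\xi^{p-1})-f(\xi^p).
\end{equation}
Here $f(0)$ commutes with $G$, and $a_p$ commutes with $L_{J_{p-1}}$. Moreover
\[
\|a_p\|\le\Lip(f)\,\lambda_{i_p}=\Lip(f)\,R_{J_{p-1}}(\lambda).
\]
Lemma~\ref{main}, applied to each $a_p$, gives $\|\nabla^V_\lambda\iota(f(\xi^0))\|\le C\Lip(f)$.

Let $\nu$ be $\lambda$, or the highest weight of a constituent of $V\otimes V_\lambda$. Then $|\nu^\flat-\xi^0|_1\le C$, and so $\|\tOp(f)_\nu-\iota_\nu(f(\xi^0))\|\le C\Lip(f)$. This proves the first estimate.

Now take $V$ trivial. By (\ref{tel}) and the first assertion of Lemma~\ref{main}, the operator $\iota_\lambda(f(\xi^0))$ differs by $O(\Lip(f))$ from the compression of $1\otimes f(\xi^0)$ to $M_\lambda(S)$. Since $|\lambda-\xi^0|_1\le C$, the second estimate follows.
\end{proof}

Call $\lambda$ \textbf{deep} if $\lambda_i\ge R_0$ for all $i$. Then $S^{(\lambda)}=S$. Every point of $\fc$ is within a bounded distance of a deep weight. Proposition~\ref{op} and Lemma~\ref{angle}(1) give
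\begin{align}
s(f(\lambda))&\le C\big(s(\Op(f)_\lambda)+\Lip(f)\big)&&\text{for all }\lambda,\label{s1}\\
s(\Op(f)_\lambda)&\le C\big(s(f(\lambda))+\Lip(f)\big)&&\text{for deep }\lambda,\label{s2}\\
\|f(\lambda)\|&\le C\big(\|\Op(f)_\lambda\|+\Lip(f)\big)&&\text{for deep }\lambda.\label{s3}
\end{align}

\section{Covariant representation}

We return to the action of the function algebra on $\cH_S$. For a representation $V$ of a compact quantum group $\bG$, let $u^V=(u_{ij})\in\End(V)\otimes\cO(\bG)$ be the unitary matrix of its coefficients. Using (\ref{pw}), we regard $\nabla^VD=\bigoplus_\lambda\nabla^V_\lambda D$ as an operator on $V\otimes\cH_S$ that acts trivially on the factors $V_\lambda^*$.

\begin{lmma}\label{comm}
For $D\in\cD_\bG(S)$, one has $[1\otimes D,u^V]=u^V\,\nabla^VD$. In particular
\[
\|[1\otimes D,u^V]\|=\sup_\lambda\|\nabla_\lambda^VD\|.
\]
\end{lmma}

\begin{proof}
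Write $c^U(\varphi,v)$ for the matrix coefficient of $U$ given by $\varphi\in U^*$ and $v\in U$. Extend this notation linearly to $c^U(\varphi,y)\in\cH_S$ for $y\in U\otimes S$. By naturality, $Dc^U(\varphi,y)=c^U(\varphi,D_Uy)$ for every $U$. Let $(v_j)$ be the orthonormal basis of $V$ used to define $u_{ij}$. Then
\[
u_{ij}\,c^{V_\lambda}(\varphi,y)=c^{V\otimes V_\lambda}(v_i^*\otimes\varphi,\,v_j\otimes y).
\]
Therefore
\[
[D,u_{ij}]\,c^{V_\lambda}(\varphi,y)=c^{V\otimes V_\lambda}\big(v_i^*\otimes\varphi,\,(\nabla_\lambda^VD)(v_j\otimes y)\big).
\]
The right side is $\sum_ku_{ik}(\nabla^VD)_{kj}\,c^{V_\lambda}(\varphi,y)$.
\end{proof}

For $D\in\cD(S)$ and $0<q\le1$, put
\[
\mathcal L_q(D)=\max_{i\in I}\ \sup_\lambda\big\|\nabla_\lambda^{V_{\omega_i}^q}D^q\big\| .
\]
By Lemma~\ref{comm} and the Leibniz rule, $D^q$ has bounded commutators with $\cO(G_q)$ if and only if $\mathcal L_q(D)<\infty$. Note that $\mathcal L_q$ is subadditive and that $\mathcal L_q(D)\le2\|D\|$.

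\begin{lmma}\label{norm}
For all dominant weights $\lambda$ and $\nu$,
\[
\big|\,\|D_\lambda\|-\|D_\nu\|\,\big|\le\mathcal L_q(D)\,|\lambda-\nu|_1 .
\]
\end{lmma}

\begin{proof}
It is enough to treat $\nu=\lambda\pm\omega_i$. Then $V_\nu^q$ is contained in $V^q\otimes V_\lambda^q$ for a fundamental representation $V$, since the dual of a fundamental representation is fundamental. So $D^q_\nu$ is a direct summand of $D^q_{V^q\otimes V^q_\lambda}$, whose norm is at most $\|D_\lambda\|+\mathcal L_q(D)$. Now exchange $\lambda$ and $\nu$.
\end{proof}

The proof of the next proposition follows the argument given in \cite{nt1} for the Dirac operator.

\begin{ppsn}\label{transfer}
One has $\mathcal L_q(D)\le C(1+|\hbar|)\,\mathcal L_1(D)$, where $C$ depends only on $G$ and $S$.
\end{ppsn}

\begin{proof}
Let $V$ be fundamental. On $V\otimes V_\lambda\otimes S$, put
\[
D'=D_{V\otimes V_\lambda},\quad D''=1\otimes D_\lambda,\quad N=D'-D'',\quad A=\hbar t_{12},\quad B=\tfrac\hbar2\,\Omega_{23}.
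\]
Here $\Omega_{23}$ is the Casimir operator of $V_\lambda\otimes S$, and similarly for other sets of indices. The difference $B-\hbar t_{23}=\frac\hbar2(\Omega_2+\Omega_3)$ commutes with $t_{12}$ and $t_{23}$. Hence $\Phi_q=\Phi(A,B)$.

We have $[D',A]=0$ by naturality, and $[D'',B]=0$ because $D_\lambda$ commutes with $G$. Also
\[
A+B=\hbar\big(\tfrac12\Omega_{123}-\tfrac12\Omega_1-t_{13}\big).
\]
The operator $\Omega_1$ is a scalar, and $N$ commutes with $\Omega_{123}$. So $[N,A+B]=-\hbar[N,t_{13}]$.

Put $X(x)=(1-x)D'+xD''$. Then
\[
\Big[X(x),\frac Ax+\frac B{x-1}\Big]=[D'',A]-[D',B]=-[N,A+B].
\]
Let $Z=Y_0^{-1}XY_0$, with $Y_0$ as in (\ref{kz}). It follows that
\[
Z'(x)=Y_0(x)^{-1}\big(-N+\hbar[N,t_{13}]\big)Y_0(x).
\]
The asymptotics of $Y_0$ and $Y_1$ give $Z(x)\to D'$ as $x\to0$, and $Z(x)\to\Phi_q^{-1}D''\Phi_q$ as $x\to1$. Since $Y_0$ is unitary,
\[
\|D'-\Phi_q^{-1}D''\Phi_q\|\le(1+2|\hbar|\,\|t_{13}\|)\,\|N\| .
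\]
The operator $t_{13}$ acts on $V\otimes S$, so its norm does not depend on $\lambda$. Now use (\ref{nablaq}).
\end{proof}

\section{Equivariant spectral triples}

From now on, constants may also depend on a positive lower bound for $q$.

\begin{thm}\label{char}
Let $0<q\le1$ and $D\in\cD(S)$. The following are equivalent.
\begin{enumerate}
\item $D^q$ has bounded commutators with $\cO(G_q)$.
\item $D$ has bounded commutators with $\cO(G)$.
\item There is a symbol $f$ such that $D-\Op(f)$ is bounded.
\end{enumerate}
The symbol is unique up to a bounded function, and it can be chosen so that
\begin{equation}\label{quant}
\Lip(f)+\|D-\Op(f)\|\le C\mathcal L_q(D).
\end{equation}
Moreover $C^{-1}\mathcal L_1(D)\le\mathcal L_q(D)\le C\mathcal L_1(D)$.
\end{thm}

\begin{proof}
Proposition~\ref{op} shows that (3) implies (2), and Proposition~\ref{transfer} shows that (2) implies (1). Together they give
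\begin{equation}\label{supply}
\mathcal L_q(\tOp(g))\le C\Lip(g)\qquad\text{for every symbol }g.
\end{equation}
Uniqueness follows from (\ref{s3}). It remains to deduce (3) and (\ref{quant}) from (1), since the last assertion then follows from the same two propositions.

Put $\Lambda=\mathcal L_q(D)$. For $J\subset I$, let $\fc_J$ be the face of $\fc$ on which $\xi_i=0$ for all $i\in J$. We prove the following by descending induction on $k$:
\begin{quote}
there is a symbol $f$ with $\Lip(f)\le C\Lambda$ such that $\|D_\lambda-\tOp(f)_\lambda\|\le C\Lambda$ for all dominant weights $\lambda$ in the faces $\fc_J$ with $|J|\ge k$.
\end{quote}
For $k=0$ this is what we need, by Proposition~\ref{op}. For $k=r$ the only weight is $0$. Since $D_0\in\End_G(S)$, we can take the constant symbol $f=D_0$.

Let $k<r$, let $f$ satisfy the statement for $k+1$, and put $B=D-\tOp(f)$. By (\ref{supply}) we have $\mathcal L_q(B)\le C\Lambda$. Fix $J$ with $|J|=k$.

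\smallskip
\emph{Growth on the face.} A weight $\lambda\in\fc_J$ is at distance $R_J(\lambda)$ from a weight in a smaller face, where $B$ is bounded by $C\Lambda$. So Lemma~\ref{norm} gives
\begin{equation}\label{growth}
\|B_\lambda\|\le C\Lambda\,(1+R_J(\lambda)),\qquad\lambda\in\fc_J .
\end{equation}

Let $\Gamma$ be the set of dominant weights $\lambda\in\fc_J$ with $R_J(\lambda)\ge2R_0$. For $\lambda\in\Gamma$, formula (\ref{prv}) shows that $S^{(\lambda)}$ is the space of $L_J$-highest weight vectors of $S$. A weight preserving operator on this space extends uniquely to an element of $\End_{L_J}(S)$, with the same norm. Hence
\[
B_\lambda=\iota_\lambda(a(\lambda))
\]
for a unique $a(\lambda)\in\End_{L_J}(S)$. By (\ref{growth}) and Lemma~\ref{angle}(1), we have $\|a(\lambda)\|\le C\Lambda R_J(\lambda)$.

\smallskip
\emph{The function $a$ is Lipschitz.} Fix $\lambda\in\Gamma$ and $i\notin J$, and put $R=R_J(\lambda)$. Consider
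\[
g(\xi)=\min\big(1,\,2R_J(\xi)/R\big)\,a(\lambda),\qquad\xi\in\fc .
\]
This function commutes with $L_J$, and it vanishes as soon as a coordinate outside $J$ vanishes. So it is a symbol, and
\[
\Lip(g)\le2\|a(\lambda)\|/R\le C\Lambda .
\]
Since $R-R_0\ge R/2$, it takes the value $a(\lambda)$ at both $\lambda^\flat$ and $(\lambda+\omega_i)^\flat$.

Thus $B'=B-\tOp(g)$ satisfies $B'_\lambda=0$, and $\mathcal L_q(B')\le C\Lambda$ by (\ref{supply}). Lemma~\ref{norm} gives $\|B'_{\lambda+\omega_i}\|\le C\Lambda$. But
\[
B'_{\lambda+\omega_i}=\iota_{\lambda+\omega_i}\big(a(\lambda+\omega_i)-a(\lambda)\big).
\]
Hence $\|a(\lambda+\omega_i)-a(\lambda)\|\le C\Lambda$.

\smallskip
\emph{Extension to a symbol.} Put $a=0$ at the dominant weights of $\fc_J$ outside $\Gamma$. A weight of $\Gamma$ adjacent to one of these has $R_J=2R_0$, so $\|a\|\le C\Lambda$ there. The values of $a$ at adjacent weights therefore still differ by at most $C\Lambda$. Extend $a$ to $\fc_J$ by multilinear interpolation on unit cubes, and put
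\[
f_J(\xi)=a\Big(\sum_{i\notin J}\xi_i\omega_i\Big),\qquad\xi\in\fc .
\]
The function $f_J$ commutes with $L_J$, and it vanishes as soon as a coordinate outside $J$ vanishes. So it is a symbol, with $\Lip(f_J)\le C\Lambda$.

For $\lambda\in\Gamma$ we have
\[
B_\lambda-\tOp(f_J)_\lambda=\iota_\lambda\big(a(\lambda)-a(\lambda^\flat)\big),
\]
which has norm at most $C\Lambda$. At the other weights of $\fc_J$, the operator $\tOp(f_J)_\lambda$ is zero, and $\|B_\lambda\|\le C\Lambda$ by (\ref{growth}). Finally, let $J'\ne J$ with $|J'|\ge k$. Then $J'\not\subset J$, so $f_J$ vanishes on $\fc_{J'}$. As $\lambda\mapsto\lambda^\flat$ preserves this face, $\tOp(f_J)$ vanishes there too.

It follows that $f+\sum_{|J|=k}f_J$ satisfies the statement for $k$.
\end{proof}

Call a symbol \textbf{elliptic} if it is self-adjoint and $s(f(\xi))\to\infty$ as $|\xi|\to\infty$. In parity $0$ we also require it to be odd.

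\begin{thm}\label{dirac}
The Dirac operators for $G_q$ are exactly the isospectral deformations of the Dirac operators for $G$. The map $f\mapsto\Op(f)^q$ induces a bijection from elliptic symbols modulo bounded functions onto Dirac operators for $G_q$ modulo bounded operators. If $D^q$ is a Dirac operator with symbol $f$, then:
\begin{enumerate}
\item For deep $\lambda$, the spectrum of $D$ on the $V_{\lambda+\mu}$-isotypic part of $V_\lambda\otimes S$ is at bounded Hausdorff distance from the spectrum of $f(\lambda)$ on the weight space $S[\mu]$.
\item One has $\|D_\lambda\|\le a+b|\lambda|$ for some constants $a$ and $b$. If $S\neq0$, then $D^q$ is not $p$-summable for any $p\le\dim G$. If $f$ is homogeneous of degree one, then $D^q$ is $p$-summable for all $p>\dim G$.
\end{enumerate}
\end{thm}

\begin{proof}
The first sentence follows from Theorem~\ref{char}, since $D$ and $D^q$ are isospectral. If $D$ is self-adjoint, we may replace its symbol by the self-adjoint part. In parity $0$ we may also replace it by the odd part. By (\ref{s1}) and (\ref{s2}), the operator $D$ then has compact resolvent if and only if $f$ is elliptic. This gives the bijection.

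For deep $\lambda$, the map $e_\lambda$ sends the vectors of weight $\lambda+\mu$ in $M_\lambda(S)$ onto $S[\mu]$. It is uniformly bounded, with uniformly bounded inverse, and $e_\lambda D_\lambda-f(\lambda)e_\lambda=O(1)$. So an eigenvector of either of the self-adjoint operators $D_\lambda$ and $f(\lambda)$ gives an approximate eigenvector of the other, with bounded error. This proves (1).

The bound in (2) follows from Lemma~\ref{norm}. The summand for $\lambda$ in (\ref{pw}) has dimension $(\dim V_\lambda)^2\dim S$. By Weyl's dimension formula, $\sum_\lambda(\dim V_\lambda)^2(1+|\lambda|)^{-p}$ converges exactly when $p>\dim G$. Together with (\ref{s1}), this proves the rest.
\end{proof}

\begin{crlre}
Let $F\in\cD(S)$ be bounded. Then $F^q$ has compact commutators with $\cO(G_q)$ if and only if $F$ has compact commutators with $\cO(G)$. So the bi-equivariant Fredholm modules on the spaces $\cH_S$ are also independent of $q$.
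\end{crlre}

\begin{proof}
By Lemma~\ref{comm}, compactness means that $\|\nabla_\lambda^VF^q\|\to0$ for each fundamental representation $V$ of $G_q$. Let $h\ge1$ be a Lipschitz function of $\lambda$ tending to infinity, viewed as a central element of $\cD(S)$. Then
\[
\nabla_\lambda^V(hF^q)=h(\lambda)\nabla_\lambda^VF^q+O(1).
\]
Since $h$ may grow as slowly as we like, compactness is equivalent to $\mathcal L_q(hF)<\infty$ for some such $h$. By Theorem~\ref{char}, this condition does not depend on $q$.
\end{proof}

We now turn to $K$-homology, and drop the superscript $q$ on Dirac operators when no confusion can arise. A \textbf{homotopy} is a family $D^\tau$, $0\le\tau\le1$, of Dirac operators on a fixed $\cH_S$ such that each block $D_\lambda^\tau$ is continuous in $\tau$, and
\[
\sup_\tau\mathcal L_q(D^\tau)<\infty,\qquad\min_\tau s(D^\tau_\lambda)\to\infty .
\]
Such a family is an unbounded Kasparov module over $C[0,1]$, so its $K$-homology class is constant \cite{bj}.

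Call $\Op(|\xi|\epsilon)$ \textbf{trivial} if $\epsilon$ is a $G$-invariant self-adjoint unitary on $S$, odd in parity $0$. Up to finite rank, the sign of a trivial operator is $1\otimes\epsilon$. This commutes with the algebra, so the class is zero. Two Dirac operators are \textbf{stably homotopic} if they become homotopic after adding trivial operators and identifying the fibres equivariantly. Let $\mathcal K^j$ be the semigroup of stable homotopy classes of parity $j$.

Let $\bS$ be the spinor module of $\fg$, graded when $\dim G$ is even. Let $c:\fg\to\End(\bS)$ be Clifford multiplication, normalized to be self-adjoint with $c(\xi)^2=|\xi|^2$. Let $\eth\in\cD(\bS)$ be the Dirac operator of $G$. Then $\eth^q$ is the operator of Neshveyev and Tuset \cite{nt1}. They prove in \cite{nt2} that, under Nagy's $KK$-equivalence between $C(G_q)$ and $C(G)$, the class $[\eth^q]$ corresponds to the fundamental class $[\eth]$. In particular it has infinite order.

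\begin{thm}\label{homotopy}
If $j\not\equiv\dim G \pmod 2$, then $\mathcal K^j=0$. If $j\equiv\dim G\pmod 2$, then $W\mapsto\eth^q\otimes1_{W^q}$ induces an isomorphism $R(G)\cong\mathcal K^j$. If a Dirac operator $D$ corresponds to $x\in R(G)$, then
\[
[D]=(\dim x)\,[\eth^q]\quad\text{in }K^j(C(G_q)).
\]
Thus $D$ has nontrivial $K$-homology class if and only if $\dim x\ne0$.
\end{thm}

\begin{proof}
We use two standard facts of equivariant $K$-theory.

First, consider continuous equivariant maps from a sphere centred at $0$ in $\fg$ to the invertible self-adjoint operators on a representation, odd if $j=0$. Up to homotopy and addition of constant maps, they form the group $K_G^j(\fg)$ of $K$-theory with compact supports \cite{seg}. For $j=0$ this is the difference construction. For $j=1$ one takes the positive eigenbundle, and uses that $K^1_G(\fg)$ is the quotient of the $K^0_G$ group of the sphere by the image of $R(G)$.

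Second, $\fg$ is a spin representation of $G$, because $G$ is simply connected. By the Thom isomorphism \cite{at}, the group $K_G^j(\fg)$ vanishes for $j\not\equiv\dim G$. For $j\equiv\dim G$ it is a free $R(G)$-module generated by the class of $c$.

\smallskip
\emph{The class of the symbol.} Let $\sigma(D)\in K^j_G(\fg)$ be the class of the symbol of $D$ on a large sphere. It is unchanged when a bounded function is added to the symbol.

For a homotopy $D^\tau$, choose elliptic symbols $f^\tau$ that satisfy (\ref{quant}). By (\ref{s2}), we have $s(f^\tau(\xi))\to\infty$ uniformly in $\tau$. By (\ref{s3}),
\[
\|f^\tau(\xi)-f^{\tau'}(\xi)\|\le C'\big(1+\|D^\tau_\lambda-D^{\tau'}_\lambda\|\big),
\]
where $\lambda$ is a deep weight near $\xi\in\fc$, and $C'$ does not depend on $\tau$, $\tau'$ or $\xi$. Fix a sphere on which $s(f^\tau)>2C'$ for all $\tau$. Only finitely many $\lambda$ are involved on this sphere. So for $\tau'$ close to $\tau$, the segment from $f^\tau$ to $f^{\tau'}$ consists of invertible maps there. Hence $\sigma(D^\tau)$ is constant, and $\sigma:\mathcal K^j\to K^j_G(\fg)$ is a well defined homomorphism.

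\smallskip
\emph{The map $\sigma$ is bijective.} Every class has a smooth equivariant representative on the unit sphere. Its extension of degree one is an elliptic symbol, so $\sigma$ is onto.

For injectivity, first note that a bounded perturbation is joined to the original operator by a linear homotopy. So we may take $D=\Op(f)$. Choose $\tau_0>0$ such that $f(\xi)$ is invertible for $|\xi|\ge1/\tau_0$. Put $f^0=f$, and for $0<\tau\le\tau_0$ put
\[
f^\tau(\xi)=\begin{cases}f(\xi)&\text{if }\tau|\xi|\le1,\\[2pt]
\tau|\xi|\,f\big(\xi/(\tau|\xi|)\big)&\text{if }\tau|\xi|\ge1.\end{cases}
\]
These symbols are pointwise continuous in $\tau$. They are uniformly Lipschitz, because $f$ grows at most linearly. In the second case of the definition, one of the numbers $\tau|\xi|$ and $1/\tau$ is at least $|\xi|^{1/2}$. It follows that $s(f^\tau(\xi))\to\infty$ uniformly in $\tau$. By Propositions~\ref{op} and~\ref{transfer} and by (\ref{s1}), the family $\Op(f^\tau)$ is a homotopy. The symbol $f^{\tau_0}$ is homogeneous of degree one up to a bounded function.

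Now suppose that two homogeneous symbols have the same class. After adding trivial symbols, their restrictions to the unit sphere are homotopic. We may take the homotopy piecewise linear, with smooth equivariant maps at the intermediate vertices. Extending it by homogeneity and applying $\Op$ gives a homotopy of Dirac operators.

\smallskip
\emph{The generators.} We claim that the classical operator $\eth\otimes1_W\in\cD(\bS\otimes W)$ has symbol $c\otimes1_W$. Up to a bounded term, it is a sum of elements of $\fg_{\mathbb C}$ acting on $V_\lambda$, tensored with the dual Clifford generators. Take unit vectors $m,m'\in M_\lambda(\bS\otimes W)$. The terms containing $E_\alpha$ contribute $O(1)$ to the matrix coefficient, since $(E_\alpha\otimes1)m=-(1\otimes E_\alpha)m$. The terms containing $F_\alpha$ contribute $O(1)$ by the same identity for $m'$. Only weights $\lambda-\gamma$ with bounded $\gamma$ occur in $m$, so the Cartan terms give $\langle m',(1\otimes c(\lambda)\otimes1)m\rangle+O(1)$. This proves the claim. The Thom isomorphism now shows that the classes of $\eth\otimes1_W$ define an isomorphism $R(G)\cong\mathcal K^j$ for $j\equiv\dim G$.

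It remains to compare the deformation of $\eth\otimes1_W$ with $\eth^q\otimes1_{W^q}$. For $p\in[q,1]$, define $E^{(p)}\in\cD(\bS\otimes W)$ by
\[
E^{(p)}_\lambda=\Phi_p\,(\eth_\lambda\otimes1_W)\,\Phi_p^{-1}\quad\text{on }V_\lambda\otimes\bS\otimes W .
\]
By Theorem~\ref{dkl}, the deformation of $E^{(p)}$ at the parameter $p$ is $\eth^p\otimes1_{W^p}$. Hence $\mathcal L_p(E^{(p)})=\mathcal L_p(\eth)$, which is bounded for $p\in[q,1]$. The last assertion of Theorem~\ref{char}, used at $p$ and at $q$, shows that $\mathcal L_q(E^{(p)})$ is bounded too. The blocks of $E^{(p)}$ are continuous in $p$ and have constant spectrum. So this family is a homotopy from $(\eth\otimes1_W)^q$ to $\eth^q\otimes1_{W^q}$.

As a spectral triple for $\cO(G_q)$, the last operator is a direct sum of $\dim W$ copies of $\eth^q$. The formula for $[D]$ follows by additivity.
\end{proof}

The invariant $x$ can be read off from the weight spaces of $S$. The restriction of $f$ to $\ft$ commutes with $T$. Its block on the weight space $S[\mu]$ therefore defines an integer $\deg_\mu f\in K^r(\ft)\cong\mathbb Z$, where $r\equiv\dim G\pmod 2$.

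\begin{crlre}\label{degree}
Let $D$ be a Dirac operator of the parity of $\dim G$, with symbol $f$. Up to an overall sign fixed by the orientations,
\[
x=\sum_{\nu\ \mathrm{dominant}}(\deg_{\nu+\rho}f)\,[V_\nu].
\]
In particular, if $S$ has no regular weight, then every Dirac operator on $\cH_S$ has trivial $K$-homology class.
\end{crlre}

\begin{proof}
Restrict from $K_G^r(\fg)$ to $K_T^r(\ft)\cong R(T)$. The class of $f$ goes to $\sum_\mu(\deg_\mu f)e^\mu$. The Thom class goes to $\pm\prod_{\alpha>0}(e^{\alpha/2}-e^{-\alpha/2})$, the Euler class of $\fg/\ft$. By Weyl's character formula, the product of this element with the character of $V_\nu$ is $\pm\sum_w\det(w)e^{w(\nu+\rho)}$. Compare the coefficients of $e^{\nu+\rho}$.
\end{proof}

\begin{rmrk}
Corollary~\ref{degree} shows that a nontrivial bundle is unavoidable in the two-sided theory. If $G$ acts trivially on $S$, no bi-equivariant Dirac operator on $L_2(G_q)\otimes S$ has nontrivial class, whatever the dimension of $S$. By contrast, the one-sided operator of \cite{cp1} has nontrivial class on a single copy of $L_2(SU_q(2))$.
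\end{rmrk}

\begin{rmrk}
Lemma~\ref{comm} holds for every compact quantum group, and it expresses boundedness of commutators in terms of the representation category alone. So Theorem~\ref{char} and the bijection in Theorem~\ref{dirac} hold for every compact quantum group that is monoidally equivalent to some $G_q$. By \cite{bdv}, this includes the free orthogonal quantum groups $O_F^+$ with $F\bar F=-1$.
\end{rmrk}

\end{document}
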